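\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\title[Regular models of products of curves]{Regular models of products of hyperelliptic curves: The wild case}
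\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an excellent discrete valuation ring with fraction field $K$ and perfect residue field of characteristic $p>0$. We prove that for odd $p$, every product of hyperelliptic curves over $K$ has a regular projective model over $R$ with normal crossings special fiber. There is no restriction on the number of factors or on the wild ramification, and $K$ is not extended. The same holds, for every $p$, for products of prime-to-$p$ covers of the line and of curves with potentially good ordinary reduction. For hyperelliptic curves we also prove a conductor-discriminant inequality in every dimension: the number of components of the special fiber plus the conductor exponent is at most a constant times $\prod_i(1+\nu(\Delta_{C_i}))$. This order of growth is optimal. The main step is a toric blowup that turns a wild Galois quotient into a quotient by a diagonalizable group scheme.
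\end{abstract}

\maketitle

\section{Introduction}

This paper constructs regular models for a class of wildly ramified varieties of arbitrary dimension, and compares their special fibers with discriminants. Let $(R,\nu)$ be an excellent discrete valuation ring with fraction field $K$ and perfect residue field $k$ of characteristic $p>0$. An \emph{snc model} of a smooth projective $K$-variety $V$ is a regular flat projective $R$-scheme with generic fiber $V$ whose reduced special fiber has strict normal crossings.

For a curve $C$ of positive genus, the Artin conductor of the minimal regular model satisfies $-\Art(C/K)=m-1+\varphi$. Here $m$ is the number of geometric components of the special fiber and $\varphi$ is the conductor exponent of the Jacobian. If $C$ is hyperelliptic with minimal discriminant $\nu(\Delta_C)$, then
\[ m-1+\varphi\le \nu(\Delta_C). \]
This was proved by Srinivasan \cite{Sri} for $p>2g+1$, and by Obus and Srinivasan \cite{OS} for all odd $p$. Both proofs start by building a regular model from the roots of a Weierstrass equation.

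The first obstacle in higher dimension is that regular models are not known to exist, even for a product of curves. Along components of multiplicity $p$, the fiber product of regular models of the factors has equations $\epsilon_1s_1^p=\cdots=\epsilon_ns_n^p$. The units $\epsilon_i$ cannot in general be absorbed, so toric resolution does not apply. Our main result removes this obstacle for a large class of curves. All curves over $K$ are smooth, projective and geometrically connected.

\begin{thm}\label{Tmain}
Let $C_1,\dots,C_n$ be curves over $K$. Assume that each $C_i$ admits a finite separable morphism $C_i\to B_i$ whose geometric monodromy group has order prime to $p$, where $B_i$ is one of the following:
\begin{enumerate}[\upshape(a)]
\item the line $\PP^1_K$;
\item an elliptic curve, or a curve of genus at least $2$, with tamely ramified Jacobian;
\item an elliptic curve, or a curve of genus at least $2$, with potentially good ordinary reduction.
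\end{enumerate}
Then $C_1\times\cdots\times C_n$ has an snc model.
\end{thm}

Case (a) contains all hyperelliptic curves when $p$ is odd, all curves $y^e=f(x)$ with $p\nmid e$, and all curves of gonality less than $p$ over $K$. Nothing is assumed about the branch points, so their splitting field can be any finite Galois extension of $K$. The morphism $C_i\to B_i$ may be the identity.

\subsection{A conductor-discriminant inequality in every dimension}

\begin{thm}\label{Tineq}
Assume that $R$ is complete, $k$ is algebraically closed and $p$ is odd. Let $C_i\colon y^2=f_i(x)$, $1\le i\le n$, be curves of genus between $1$ and $g$, and let $V$ be their product. Let $\varphi$ be the sum of the conductor exponents of the $\ell$-adic cohomology groups of $V$. Then $V$ has an snc model whose special fiber has $m$ components, where
\[ m+\varphi\ \le\ c(n,g)\prod_{i=1}^n\bigl(1+\nu(\Delta_{C_i})\bigr). \]
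The constant $c(n,g)$ depends only on $n$ and $g$. If the $C_i$ are Tate curves, then every proper regular model of $V$ has $m\ge\prod_i\nu(\Delta_{C_i})$.
\end{thm}

Theorem~\ref{Tmain} and its proof also have the following consequences.

\begin{corollary}\label{Cglobal}
Every product of hyperelliptic curves $y^2=f_i(x)$ over a number field $F$ has a proper flat regular model over $\cO_F[1/2]$.
\end{corollary}

\begin{corollary}\label{Cquot}
Let $D_1,\dots,D_n$ be ordinary curves of genus at least $2$ over an algebraically closed field of characteristic $p$. Let a finite $p$-group $G$ act on each $D_i$. Then $(D_1\times\cdots\times D_n)/G$ is the image of a smooth projective variety under a birational morphism.
\end{corollary}

\begin{corollary}\label{Cjac}
Let $C/K$ be any curve of genus $g\ge2$ with a rational point. If $p>g$, then some smooth projective variety birational to the Jacobian of $C$ has an snc model.
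\end{corollary}

Ramification is automatically tame for $p>2g+1$, so the new range in Corollary~\ref{Cjac} is $g<p\le 2g+1$.

We do not treat products of arbitrary curves, or Jacobians with $p\le g$. We also do not compute $c(n,g)$, or bound the full Euler characteristic of the special fiber.

\begin{question}
Does every product of curves over $K$ have an snc model?
\end{question}

\subsection{Summary of earlier work on regular models}
For one curve, the existence of snc models is classical \cite[Chapters 8--10]{Liu}. For a product of two curves, a proper regular model exists by the resolution of arithmetic threefolds of Cossart and Piltant \cite{CP}. Products of semistable curves were resolved by Gross and Schoen \cite{GS} and by Hartl \cite{Har}. Tame quotients of log regular schemes are handled by a theorem of Gabber \cite{IT}, and tamely ramified abelian varieties by Bellardini and Smeets \cite{BS}. De Jong's alterations \cite{dJ} apply to every variety, but they extend its function field. To our knowledge, Theorem~\ref{Tmain} is new for wildly ramified factors as soon as $n\ge3$.

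\subsection{Outline of this paper}

\subsubsection{\textbf{The orbit algebra}}
Choose a Galois extension $L/K$, with group $G$, over which the curves have semistable models. Let $Y$ be the product of these models. We must resolve $Y/G$. Section~\ref{Salgebra} attaches to each point of $Y$ an algebra, spanned by the functions $\sigma\mapsto\sigma(m)/m$ on its wild inertia group.

\subsubsection{\textbf{The metric tree}}
On the model of $\PP^1$ given by the metric tree of the branch points \cite{Sri}, a coordinate at a node has the form $u=(x-a)/\rho$, and
\[ \frac{\sigma(u)}{u}=\frac{\rho}{\sigma(\rho)}\Bigl(1+\frac1u\cdot\frac{a-\sigma(a)}{\rho}\Bigr). \]
So the orbit algebra is generated by monomials times functions with constant values. This property passes to products, and to prime-to-$p$ covers. It is established for our curves in Section~\ref{Scurves}.

\subsubsection{\textbf{Flattening and the quotient}}
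The determinants of such functions are monomials, so a toric blowup makes the orbit algebra free. In Section~\ref{Squotient} we deduce that the quotient by $G$ is then locally the degree zero part of a regular ring graded by a finite abelian group. Such singularities can be resolved in every characteristic. This gives Theorem~\ref{Tmain} in Section~\ref{Smain}.

\subsubsection{\textbf{Counting components}}
In Section~\ref{Scount} we show that for hyperelliptic curves, each stratum of $Y$ contributes a bounded number of components. This gives Theorem~\ref{Tineq}.

\subsection{Related work}
Wild quotient singularities of surfaces coming from curves were studied by Lorenzini \cite{Lor1,Lor2}, Ito and Schr\"oer \cite{IS}, and Obus and Wewers \cite{OW}. Lemma~\ref{Llinear} is a form of the observation of \cite{OW} that weak wild singularities occur on models of the line; we include a direct proof. Obus, Srinivasan and Stewart \cite{OSS} extended the conductor-discriminant inequality to cyclic covers of the line of degree prime to $p$.

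Measuring wild ramification by $\sigma(m)/m$ is standard in logarithmic ramification theory \cite{KS}. Our freeness condition plays the role of the regularity criterion of Kir\'aly and L\"utkebohmert \cite{KL} for groups of prime order. Forcing freeness by blowing up minors is the usual flattening construction. The blowup in Proposition~\ref{Ptoroidal}, and the monoid computation there, are the torification of Abramovich and de Jong \cite{AdJ}, developed further in \cite{AT}.

\subsection{Notation}
Let $t$ be a uniformizer of $R$. The letter $L$ denotes a finite Galois extension of $K$, with group $G$, and $R_L$ is the integral closure of $R$ in $L$. An \emph{equivariant model} of $V$ is a normal flat projective $R_L$-scheme $Y$ with generic fiber $V_L$, to which the action of $G$ extends. A model of a curve is \emph{semistable} if its geometric special fibers are reduced and nodal.

A \emph{point} $y$ of $Y$ always means a $\bar k$-valued point of the special fiber. We attach to it the following objects.
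\begin{itemize}
\item $A=A_y$ is the completed strict henselization of $Y$ at $y$, with maximal ideal $\fm$.
\item $O\subset A$ is the corresponding ring for $R_L$, with uniformizer $\varpi$ and fraction field $\hat L$.
\item $I_y\subset G$ is the inertia group of $y$. It acts on $A$, and acts faithfully on $\hat L$.
\item $H_y$ is the $p$-Sylow subgroup of $I_y$. It is the kernel of $\sigma\mapsto\sigma(\varpi)/\varpi\bmod\varpi$.
\item $\cM_y=A[1/t]^\times$. Its elements are called \emph{monomials}.
\end{itemize}

\section{The orbit algebra}\label{Salgebra}

\subsection{Toroidal schemes}
Let $Q$ be a fine saturated monoid mapping to a noetherian local ring $A$. Let $F\subset Q$ be the preimage of $A^\times$, and let $\mathfrak q$ be the ideal generated by $Q\setminus F$. One always has
\begin{equation}\label{Edim}
\dim A\le\dim A/\mathfrak q+\rk(Q^{\rm gp}/F^{\rm gp}).
\end{equation}
The chart $Q\to A$ is \emph{log regular} if equality holds and $A/\mathfrak q$ is regular. Its \emph{boundary} is the locus where some element of $Q$ vanishes. We call a flat $R$-scheme of finite type \emph{toroidal} if it has, \'etale locally, log regular charts whose boundary is the special fiber.

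A \emph{monomial blowup} is the normalized blowup of an ideal that is generated at each point by monomials. It does not change the generic fiber. We use the following facts from \cite{Kat,Niz} and \cite[\S3]{IT}.

\begin{enumerate}[\upshape(T1)]
\item A ring with a log regular chart is normal. Its boundary components correspond to the facets of $Q$ that contain $F$. The units on the complement of the boundary are generated by $A^\times$ and $Q$.
\item The normalized blowup of an ideal generated by elements of $Q$ is pulled back from the corresponding toric blowup. It is covered by schemes $\Spec A\otimes_{\Z[Q]}\Z[Q']$, with $Q\subset Q'\subset Q^{\rm gp}$, on which the chart $Q'$ is log regular. A fiber product over $R_L$ of semistable curves is toroidal, with the product chart.
\item A toroidal scheme has a canonical resolution by monomial blowups, after which the reduced special fiber has normal crossings. The resolution is compatible with automorphisms. Locally it is a toric modification depending only on the monoid.
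\end{enumerate}

We always follow (T3) by the barycentric subdivision \cite[7.2]{dJ}. The reduced special fiber is then a strict normal crossings divisor $E_1+\cdots+E_N$. Each $E_i$ is regular, possibly disconnected, and stable under all automorphisms of the original toroidal scheme. We call a regular equivariant model \emph{strict} if it has such a decomposition with $G$-stable $E_i$.

\subsection{Elementary models}
Let $y$ be a point of a toroidal equivariant model. Let $\Gamma\subset I_y$ be a subgroup that acts trivially on $\cM_y/A^\times$. On a strict model this holds for $\Gamma=I_y$. For $m\in\cM_y$ and $f\in A$, define elements of $\Map(\Gamma,A)$ by
\[ [m](\sigma)=\sigma(m)/m,\qquad \langle f\rangle(\sigma)=\sigma(f). \]

\begin{defn}
The \emph{orbit algebra} $\cA_y(\Gamma)\subset\Map(\Gamma,A)$ is the $A$-span of the functions $[m]$. We write $\cA_y=\cA_y(H_y)$.
\end{defn}

It is a subalgebra, since $[mm']=[m][m']$. It contains every $\langle f\rangle$, since $\langle f\rangle=f[f]$ for a unit $f$ and every element of $A$ is a sum of units. It has rank $|\Gamma|$, because by Galois theory the $\langle c\rangle$ with $c\in O$ span $\Map(\Gamma,\hat L)$. Finally,
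\begin{equation}\label{Eone}
[m](\sigma)\equiv1\pmod{\fm}\qquad\text{for }\sigma\in H_y,
\end{equation}
because a $p$-group has no nontrivial character with values in $\bar k^\times$.

\begin{defn}
A function on $H_y$ is \emph{elementary} if it equals $m\cdot\beta$, with $m\in\cM_y$ and $\beta\in\Map(H_y,\hat L)$. A toroidal equivariant model is \emph{elementary} if at every point $y$, the group $H_y$ acts trivially on $\cM_y/A^\times$ and the $A$-algebra $\cA_y$ is generated by elementary functions.
\end{defn}

\begin{lemma}\label{Lgen}
The $A$-algebra $\cA_y$ is generated by the following functions:
\begin{itemize}
\item $[c]$, for $c\in\hat L^\times$;
\item $\langle f\rangle$, for $f$ in any set that generates a dense $O$-subalgebra of $A$;
\item $[m]$, for $m$ in any set that generates $\cM_y/\hat L^\times A^\times$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cA'$ be the subalgebra they generate. It is closed in $\Map(H_y,A)$, because $A$ is complete and noetherian. Hence it contains $\langle f\rangle$ for all $f\in A$, and so $[f]$ for all $f\in A^\times$. Since $\Map(H_y,A)$ is integral over $\cA'$, an element of $\cA'$ that is invertible in $\Map(H_y,A)$ is invertible in $\cA'$. So the monomials $m$ with $[m]\in\cA'$ form a group, and this group is $\cM_y$.
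\end{proof}

\begin{lemma}\label{Lstable}\hfill
\begin{enumerate}[\upshape(a)]
\item A fiber product over $R_L$ of elementary semistable models of curves is elementary.
\item Let $Y$ be elementary, let $Y'\to Y$ be an equivariant monomial blowup, and let $y'$ lie over $y$. Then $H_{y'}=H_y$ and $\cA_{y'}=A_{y'}\cdot\cA_y$. In particular $Y'$ is elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At $y=(y_1,\dots,y_n)$ we have $H_y=\bigcap_i H_{y_i}$. The rings $A_{y_i}$ generate a dense subring of $A_y$. By (T1) and (T2), the groups $\cM_{y_i}$ generate $\cM_y$ modulo units. By Lemma~\ref{Lgen}, the restrictions of the $\cA_{y_i}$ to $H_y$ generate $\cA_y$.

(b) By (T2), $A_{y'}$ is the completion of a ring $A[m_1,\dots,m_r]$, with $m_j\in\cM_y$, at a maximal ideal over $\fm$. By \eqref{Eone}, $H_y$ preserves this ring and acts trivially on it modulo $\fm$. So $H_y$ fixes $y'$. The group $\cM_{y'}$ is generated by $\cM_y$ and units, and $\langle m_j\rangle=m_j[m_j]$. Now apply Lemma~\ref{Lgen}.
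\end{proof}

\section{Elementary models of curves}\label{Scurves}

In this section we show that every curve in Theorem~\ref{Tmain} has an elementary semistable model (Proposition~\ref{Pcurves}). We first find good coordinates on the base curve.

The formal fiber of a semistable curve at a point $y$ is an open disc or an open annulus over $\hat L$. Correspondingly $A=O[[u]]$, or $A=O[[u,v]]/(uv-c)$ with $c\in O$. We call such a $u$ a \emph{coordinate}.

\begin{defn}
An equivariant semistable model is \emph{locally linear} if the formal fiber at each point $y$ admits an open immersion $x$ into the affine line such that $x$ is fixed by $H_y$.
\end{defn}

This property persists if we enlarge $L$, or pass to a dominating equivariant semistable model. By the Newton polygon, an open immersion of a disc or annulus into the affine line has the form
\begin{equation}\label{Ecoord}
x=a+\rho u,\qquad a\in\hat L,\quad \rho\in\hat L^\times,
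\end{equation}
for a suitable coordinate $u$.

\begin{lemma}\label{Llinear}
Let $y$ be a smooth point. Assume that $H=H_y$ acts faithfully on $A/\varpi=\bar k[[u]]$, with trivial second ramification group. Then the formal fiber at $y$ admits an $H$-invariant open immersion into $\PP^1$.
\end{lemma}
\begin{proof}
Put $\mathfrak n=u\bar k[[u]]$. The different has exponent $2(|H|-1)$, so the trace maps $\mathfrak n$ onto $\mathfrak n^H$. For a $p$-group, a module killed by $p$ with one vanishing Tate cohomology group is cohomologically trivial \cite[IX, Theorem 5]{Ser}. Hence $H^1(H,\mathfrak n)=0$.

We claim that $u$ can be chosen so that every $\sigma(u)$ is a fractional linear function of $u$ over $O$. Modulo $\varpi$, the cocycle $\sigma(1/u)-1/u$ takes values in $\bar k[[u]]=\bar k\oplus\mathfrak n$. After changing $u$ it takes values in $\bar k$. This proves the claim modulo $\varpi$. It also makes $u^2\partial_u$ invariant, so we get a decomposition of $H$-modules
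\[ \bar k[[u]]\partial_u=\mathfrak g\oplus\mathfrak n\,u^2\partial_u,\qquad \mathfrak g=\bar k\partial_u+\bar ku\partial_u+\bar ku^2\partial_u . \]

Suppose the claim holds modulo $\varpi^r$. Modulo $\varpi^{r+1}$, write $\sigma=(1+\varpi^r\theta_\sigma)\gamma_\sigma$. Here $\theta_\sigma\in\bar k[[u]]\partial_u$, and $\gamma_\sigma$ acts by $\sigma$ on $O$ and by a fractional linear map on $u$. The automorphism $\gamma_\sigma\gamma_\tau\gamma_{\sigma\tau}^{-1}$ lies in $\mathrm{PGL}_2(O)$ and is trivial modulo $\varpi^r$. Since $\mathfrak g$ is the Lie algebra of $\mathrm{PGL}_2$, it follows that $\theta$ is a cocycle modulo $\mathfrak g$. It is therefore a coboundary modulo $\mathfrak g$. After changing $u$ by a multiple of $\varpi^r$, each $\theta_\sigma$ lies in $\mathfrak g$ and can be absorbed into $\gamma_\sigma$. The claim follows in the limit.

Thus $H$ acts on $\hat L(u)$. The fixed field has genus zero over $\hat L^H$, and $\hat L^H$ has trivial Brauer group. So the fixed field is $\hat L^H(x)$ for some fractional linear function $x$ of $u$.
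\end{proof}

\begin{lemma}\label{Lbase}
A curve $B$ as in Theorem~\ref{Tmain}(a), (b) or (c) has a locally linear model for some $L$.
\end{lemma}
\begin{proof}
At a point with $H_y=1$, any coordinate serves as $x$. In case (a), take $L=K$ and the model $\PP^1_R$. In the other cases, let $L$ be generated by the $\ell$-torsion of the Jacobian, for an odd prime $\ell\ne p$. The minimal regular model over $R_L$ is equivariant, and it is semistable by \cite{DM}. In case (b), every $H_y$ is trivial.

In case (c) the model is smooth. Inertia acts faithfully on the $\ell$-torsion, hence on the geometric special fiber. So only finitely many $H_y$ are nontrivial. On an ordinary curve all second ramification groups are trivial. This is \cite[Theorem 2]{Nak} in genus at least $2$. For an elliptic curve the only case is $\pm1$ with $p=2$, which has two fixed points, each with different exponent $2$.

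At each of these finitely many points, Lemma~\ref{Llinear} gives an invariant function $x$ with at most one zero and one pole on the formal fiber. Blow up $G$-orbits of smooth points until the zero and the pole have distinct specializations. On each new formal fiber, one of $x$ and $1/x$ is then an open immersion into the affine line.
\end{proof}

\begin{prop}\label{Pcurves}
Let $C\to B$ be as in Theorem~\ref{Tmain}. For all sufficiently large $L$, the curve $C$ has an elementary semistable model.
\end{prop}
\begin{proof}
The branch points are separable over $K$. Indeed, at a point of index $e\geq2$ the cover is $u=w^e$, and the Hasse derivative of order $e-1$ is $ew$. So the $K$-scheme of points of index at least $e$ is \'etale there.

Start with the model of Lemma~\ref{Lbase}, and enlarge $L$ to make the branch points rational. Take the minimal desingularization. Then blow up orbits of smooth points until the branch points give disjoint sections. Call the resulting locally linear model $\cB$.

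The monodromy has order prime to $p$. So after any sufficiently large further extension of $L$, the normalization $\cC$ of $\cB$ in $C_L$ is semistable, and $\cC\to\cB$ is a Kummer cover on formal fibers \cite[\S10.4]{Liu}, \cite[\S6.3]{Ber}. Precisely, let $y$ be a point of $\cC$, and choose $x=a+\rho u$ as in \eqref{Ecoord} at its image. If that formal fiber contains a branch point, take $a$ to be the value of $x$ there. Then $u=w^e$ for a coordinate $w$ at $y$, with $p\nmid e$. Moreover $e=1$ except at nodes and branch points.

Define $\beta\in\Map(H_y,\hat L)$ by $\beta(\sigma)=(a-\sigma(a))/\rho$. Since $x$ is invariant,
\begin{equation}\label{Ekey}
\langle u\rangle=[\rho]^{-1}(u+\beta).
\end{equation}
We apply Lemma~\ref{Lgen} in three cases.

If $y$ is smooth and its image is not on a branch section, then $w=u$. By \eqref{Ekey}, $\cA_y$ is generated by $\beta$ and the $[c]$.

If the image of $y$ is on a branch section, then $H_y$ fixes $a$, so $\beta=0$. Hence $\langle w\rangle=w[\rho]^{-1/e}$, where the root is given by the binomial series. So $\cA_y$ is generated by the $[c]$.

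If $y$ is a node, then \eqref{Ekey} modulo $\varpi$ shows that $H_y$ preserves each branch. So it acts trivially on $\cM_y/A^\times$, and $\cA_y$ is generated by $[w]$ and the $[c]$. By \eqref{Eone}, $[w]$ is the binomial series for $[u]^{1/e}$. Finally $[u]=[\rho]^{-1}(1+u^{-1}\beta)$. So $\cA_y$ is generated by $u^{-1}\beta$ and the $[c]$, and here $u$ is a monomial.

In each case the generators are elementary.
\end{proof}

\section{Flattening and the quotient}\label{Squotient}

This section proves the following criterion, which makes no reference to curves.

\begin{thm}\label{Tcriterion}
A smooth projective $K$-variety that has an elementary model has an snc model.
\end{thm}

\subsection{Making the orbit algebra free}

\begin{lemma}\label{Lsheaf}
Let $Y$ be a strict model. There is a canonical coherent subsheaf $\mathscr A\subset\Map(G,\cO_Y)$ such that at each point $y$,
\[ \mathscr A\otimes A=\bigoplus_{I_y\backslash G}\cA_y(I_y)=\bigoplus_{H_y\backslash G}\cA_y . \]
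The first equality also holds with the strict henselization in place of its completion $A$.
\end{lemma}
\begin{proof}
Let $\pi\colon Y\to Y/G$ be the quotient map. For each divisor $E=\sum q_iE_i$ consider
\[ \cO(E)\otimes\pi^*\pi_*\cO(-E)\to\Map(G,\cO_Y),\qquad a\otimes b\mapsto\bigl(\sigma\mapsto a\,\sigma(b)\bigr). \]
Let $\mathscr A$ be the sum of the images.

Put $I=I_y$. The base change of $Y$ to $\Spec A^I$ is a disjoint union of copies of $\Spec A$, indexed by the cosets $I\tau$. So if $m$ is a local equation for $E$, the germs $\tau(b)$ range independently over $mA$. On each coset, the image is therefore spanned by the functions $[m]\langle f\rangle$. Every monomial is a local equation for some $E$. This gives the first equality.

The function $[\varpi]$ has distinct residues on distinct cosets of $H_y$ in $I$. As $A$ is henselian, $\cA_y(I)$ contains the idempotents of these cosets. For $\tau\in I$ we have $[m](\sigma\tau)=[\tau(m)](\sigma)\cdot\tau(m)/m$, so each factor is a copy of $\cA_y$.
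\end{proof}

\begin{prop}\label{Pflatten}
Every elementary model is dominated, through equivariant monomial blowups, by a strict model on which $\mathscr A$ is locally free.
\end{prop}
\begin{proof}
By (T3) and Lemma~\ref{Lstable}, we may assume that the model $Y$ is strict. Let $J_y\subset A$ be the ideal generated by the determinants of $|H_y|$ elements of $\cA_y$. Products of elementary functions are elementary, so $\cA_y$ is spanned as a module by elementary functions. For these we have
\[ \det\bigl(m_j\beta_j(\sigma)\bigr)_{j,\sigma}=\Bigl(\prod_jm_j\Bigr)\det\bigl(\beta_j(\sigma)\bigr)_{j,\sigma}\in\cM_y\cup\{0\}. \]
So $J_y$ is a nonzero ideal generated by monomials.

Let $\mathscr J\subset\cO_Y$ be the image of $\bigwedge^{|G|}\mathscr A$. It is $G$-stable, and $\mathscr JA=J_y^{[G:H_y]}$ by Lemma~\ref{Lsheaf}. Take the normalized blowup of $\mathscr J$, and apply (T3) again. At a point $y'$ over $y$, a power of $J_yA_{y'}$ is invertible. So $J_yA_{y'}$ is itself invertible, and it is generated by one of the determinants. By Cramer's rule, the corresponding functions are a basis of $A_{y'}\cdot\cA_y=\cA_{y'}$. Now apply Lemma~\ref{Lsheaf} to the new model.
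\end{proof}

\subsection{The local structure of the quotient}

\begin{lemma}\label{Lflat}
Let a finite group $I$ act on a noetherian ring $S$. Let $T$ be the image of the map $S\otimes_\Z S\to\Map(I,S)$ given by $a\otimes b\mapsto(\sigma\mapsto a\,\sigma(b))$. If $T$ is flat over the first factor $S$, then $S$ is finite locally free over $S^I$, and $T=S\otimes_{S^I}S$.
\end{lemma}
\begin{proof}
Put $U=\Spec S$. Then $\mathcal R=\Spec T$ is the schematic image of $I\times U$ in $U\times U$. It is symmetric and contains the diagonal. Both projections to $U$ are therefore finite and flat. By flatness, $I\times I\times U\to\mathcal R\times_U\mathcal R$ is schematically dominant, so $\mathcal R$ is transitive. Thus $\mathcal R$ is a finite locally free equivalence relation, with ring of invariants $S^I$. Both assertions follow from Grothendieck's theorem on such quotients \cite[Tag 03BM]{Sta}.
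\end{proof}

For the rest of this section, $Y$ is a strict model on which $\mathscr A$ is locally free, and $X=Y/G$. Fix a point $y$ and put $I=I_y$. Here we let $A$ denote the strict henselization rather than its completion. Then $A_0=A^I$ is the strict henselization of $X$. Let $t_1,\dots,t_s$ be local equations for the divisors $E_i$ through $y$. For $q\in\Z^s$, write $\mathbf t^q=\prod t_i^{q_i}$.

\begin{prop}\label{Pslice}
There are a finite quotient $W$ of $\Z^s$, killed by $|I|$, and a $W$-graded regular local ring $A_1$, finite over its degree zero part $A_0$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $A_1$ has homogeneous regular parameters $z_1,\dots,z_d$. For $i\le s$, the degree of $z_i$ is the class of the $i$th basis vector. The element $t$ is a unit of $A_0$ times $z_1^{a_1}\cdots z_s^{a_s}$, with all $a_i>0$.
\item For $q\in\N^s$, the ideal $(\mathbf t^qA)^I$ of $A_0$ equals $z^q\cdot(A_1)_{-q}$.
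\item $|W|=\dim_{\bar k}\cA_y(I)/\mathfrak a$, where $\mathfrak a$ is the ideal generated by all $f$ and $\langle f\rangle$ with $f\in\fm$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z_1,\dots,Z_s$ be variables fixed by $I$, and consider the $\Z^s$-graded ring
\[ S=\bigoplus_{q\in\Z^s}\mathbf t^{-q}A\,Z^q=A[U_1^{\pm1},\dots,U_s^{\pm1}],\qquad U_i=Z_i/t_i . \]
We have $\sigma(U_i)=U_i/[t_i](\sigma)$. So the ring $T$ of Lemma~\ref{Lflat} is $\cA_y(I)\otimes_AS$, which is free over $S$ by Lemma~\ref{Lsheaf}. Hence $S^I\to S$ is finite and faithfully flat. The $Z_i$ lie in $S^I$. The ring $S$ is regular, and $S/(Z_1,\dots,Z_s)$ is regular of codimension $s$. By flat descent, the same two statements hold for $S^I$.

Let $\mathfrak n=S^I\cap\fm S$. Every homogeneous element of $S^I$ outside $\mathfrak n$ is a unit. The degrees of these units form a subgroup $\Lambda\subset\Z^s$, and $S^I/\mathfrak n=\bar k[\Lambda]$. Taking norms of the $U_i$ shows that $\Lambda\supset|I|\Z^s$. Put $W=\Z^s/\Lambda$. Choose homogeneous units $\lambda_1,\dots,\lambda_s\in S^I$ whose degrees form a basis of $\Lambda$, and set
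\[ A_1=S^I/(\lambda_1-1,\dots,\lambda_s-1). \]
This ring is $W$-graded, and $(S^I)_q\to(A_1)_q$ is bijective for every $q$. So $A_1$ is finite over its degree zero part $A_0$. It is local with residue field $\bar k$, because every homogeneous element of nonzero degree has a power in the maximal ideal of $A_0$.

Consider the maximal ideal of $S^I$ generated by $\mathfrak n$ and the $\lambda_i-1$. There the $Z_i\in\mathfrak n$ are part of a regular system of parameters, and the $\lambda_i-1$ are regular parameters modulo $\mathfrak n$. So all $2s$ elements together are part of a regular system of parameters. Therefore $A_1$ is regular, and the images $z_i$ of the $Z_i$ extend to homogeneous regular parameters.

If $t$ is a unit times $\mathbf t^a$, then $tZ^{-a}$ is a homogeneous unit of $S^I$. This proves (a). Part (b) follows by writing $f\in(\mathbf t^qA)^I$ as $Z^q\cdot fZ^{-q}$. For (c), reduce $T=S\otimes_{S^I}S$ modulo $\fm$ in both factors. The result is $\bar k[\Z^s]\otimes_{\bar k[\Lambda]}\bar k[\Z^s]$, which has rank $|W|$ over $\bar k[\Z^s]$.
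\end{proof}

The order of $W$ may be divisible by $p$. This does no harm, since we only use the grading.

\subsection{A toroidal model of the quotient}

\begin{prop}\label{Ptoroidal}
Let $X'\to X$ be the normalized blowup of the product of the ideals $(\pi_*\cO_Y(-\sum q_iE_i))^G$, taken over all $q$ with $0\le q_i<|G|$. Then $X'$ is toroidal, and it has the same generic fiber as $X$.
\end{prop}
\begin{proof}
The ideals are trivial on the generic fiber. We work over $\Spec A_0$. Let $P=\N^d$, with basis $e_1,\dots,e_d$. Let $\wt\colon P\to W$ send $b$ to the degree of $z^b$, and let $P_0$ be its kernel. By Nakayama's lemma the $z^b$ span $A_1$ over $A_0$. So $(A_1)_w$ is spanned by the $z^b$ of degree $w$, and the maximal ideal of $A_0$ is generated by $P_0\setminus\{0\}$. As $\dim A_0=d$, the chart $P_0\to A_0$ is log regular. Its boundary may have horizontal components, which depend on the choice of the $z_j$. We show that on $X'$ these can be dropped.

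By Proposition~\ref{Pslice}(b) and (T2), $X'$ is covered by log regular charts of the following form. Choose $g_w\in P$ of weight $w$ for each $w\in W$, with $g_0=0$. Let $P'$ be the saturation of the monoid generated by the elements $b-g_{\wt(b)}$, for $b\in P$.

Let $\Omega$ be the set of $j>s$ such that the $j$th coordinate of every $g_w$ is zero. For $j\in\Omega$, put $\xi_j=e_j-g_{\wt(e_j)}$. If $b=e_j+b'$ with $b'\in P$, then
\[ b-g_{\wt(b)}=\xi_j+\bigl((g_{\wt(e_j)}+b')-g_{\wt(b)}\bigr), \]
and the second summand is again a generator of $P'$. By induction on the sum of the $\Omega$-coordinates,
\[ P'=P''\oplus\bigoplus_{j\in\Omega}\N\xi_j , \]
where $P''$ consists of the elements whose $\Omega$-coordinates vanish.

The smaller chart $P''$ is also log regular. Indeed, at any point the regular stratum for $P'$ is cut out in the stratum for $P''$ by those $\xi_j$ that vanish there. This bounds the embedding dimension of the latter stratum from above, and \eqref{Edim} bounds its dimension from below by the same number.

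It remains to identify the boundary of $P''$. It contains the special fiber, because the exponent $a$ of $t$ lies in $P''$. Conversely, by (T1) a boundary component gives a nonzero linear form $\omega\ge0$ on $P'$ that kills every $\xi_j$. Since $P'\supset P_0$, the form is nonnegative on $P$. Suppose the component is horizontal. Then $\omega(a)=0$, so $\omega(e_i)=0$ for $i\le s$. Every $w$ is the weight of some $b\in\N^s$, so
\[ 0\le\omega(g_w)\le\omega(b)=0. \]
Hence $\omega(e_j)=0$ for $j\notin\Omega$. For $j\in\Omega$ we get $\omega(e_j)=\omega(\xi_j)=0$. So $\omega=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcriterion}]
Let $V$ be the variety, and let $Y$ be the model given by Proposition~\ref{Pflatten}. Then $X=Y/G$ is projective over $R$, with generic fiber $V_L/G=V$. Apply Proposition~\ref{Ptoroidal}, and then (T3).
\end{proof}

\section{Proof of existence}\label{Smain}

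\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Proposition~\ref{Pcurves}, all the $C_i$ have elementary semistable models over one field $L$. Their product is elementary by Lemma~\ref{Lstable}(a). Apply Theorem~\ref{Tcriterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cglobal}]
The product has a smooth projective model outside a finite set of primes. Glue it to an snc model at each remaining odd prime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cquot}]
Let $k$ be the ground field and $D=\prod D_i$. We may assume that $G$ acts faithfully on $D$. Every finite $p$-group is the Galois group of an extension $L$ of $K=k((t))$. The curves $C_i=(D_i\times_kL)/G$ have potentially good ordinary reduction.

By construction, our snc model $\cX$ of $\prod C_i$ dominates the normal scheme $X_0=(D\times_kR_L)/G$. The inertia group at the generic point of $D$ is trivial, so the reduced special fiber of $X_0$ has function field $k(D)^G$. Its strict transform in $\cX$ is smooth and projective. The projection $X_0\to D/G$ maps it birationally onto $D/G$.
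\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cjac}]
Let $P\in C(K)$. The system $|K_C-(g-2)P|$ gives a map $C\to\PP^1$ of degree at most $g<p$. So Theorem~\ref{Tmain} applies to $C^g$. Use the same semistable model for each factor. All later steps are canonical, so the symmetric group $S_g$ acts on the resulting snc model. Its order is prime to $p$. Gabber's theorem \cite[Theorem 1.1]{IT} then gives an equivariant projective modification whose quotient is log regular, with boundary containing the special fiber. Resolve this quotient by \cite{Niz}. Its generic fiber is birational to $C^g/S_g$, hence to the Jacobian.
\end{proof}

\section{Proof of the inequality}\label{Scount}

Keep the hypotheses of Theorem~\ref{Tineq}, and take the equations $y^2=f_i(x)$ to be minimal. Put $\mathsf D=\prod_i(1+\nu(\Delta_{C_i}))$. In this section, ``bounded'' quantities, ``finite lists'' and the constants in $\ll$ depend only on $n$ and $g$. A \emph{stratum} of a toroidal scheme is a connected component of a locus in the special fiber on which $\cM_y/A^\times$ has constant rank.

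Let $L_1$ be the splitting field of $\prod f_i$. Blow up $\PP^1_{R_{L_1}}$ until the branch points of $C_i$ are separated. The discriminant bounds the sum of their pairwise intersection numbers, so this takes at most $[L_1:K]\nu(\Delta_{C_i})$ blowups. Let $L$ be the unique quadratic extension of $L_1$. It is Galois over $K$, of bounded degree. Over $R_L$ the normalization $\cC_i$ is semistable, and it is elementary by the proof of Proposition~\ref{Pcurves}. We use the notation $u_i,w_i,\rho_i,\beta_i$ of that proof. At a node, $u_i\in\{w_i,w_i^2\}$ and $u_i$ divides $\varpi^2$.

Let $Y_0=\prod\cC_i$, and let $Y\to Y_0$ be given by Proposition~\ref{Pflatten}. Let $\cX\to X=Y/G$ be the resulting snc model.

\begin{lemma}\label{Lstrata}
The model $Y$ has $\ll\mathsf D$ strata. Each is the product of a stratum of $Y_0$ with a torus. The coordinates $\mu_j$ on this torus can be taken to be Laurent monomials with bounded exponents, in $\varpi$ and the $w_i$ at nodes.
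\end{lemma}
\begin{proof}
The model $Y_0$ has $\ll\mathsf D$ strata, and its monoids belong to a finite list. Each generator $u_i^{-1}\beta_i$ of $\cA_y$ is integral over $A$ of degree at most $|G|$. So $J_y$ is generated by monomials $\varpi^r\prod u_i^{-b_i}$, where $i$ runs over the nodal factors and the $b_i$ are bounded. Since $u_i$ divides $\varpi^2$, a generator is redundant once $r$ exceeds its smallest value by a bounded amount. So up to a power of $\varpi$, the ideal $J_y$ belongs to a finite list. By (T2) and (T3), $Y\to Y_0$ is locally one of a finite list of toric modifications.
\end{proof}

Define the \emph{type} of a point of $X$ to be the pair $(s,|W|)$ of Proposition~\ref{Pslice}. A \emph{type locus} is a connected component of the set of points of a given type.

In the notation of that proposition, the nearby points of the same type are cut out by the $z_i$ with $i\le s$ and the $z_j$ of nonzero degree. Indeed, the first equations keep $s$ constant, and $\Lambda$ grows exactly where some element of nonzero degree becomes a unit. In particular, type loci are locally closed and regular, hence irreducible.

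\begin{lemma}\label{Ltypes}
There are $\ll\mathsf D$ type loci.
\end{lemma}
\begin{proof}
Remove a bounded number of points from each component of each $\cC_i$. We can arrange that the remaining open set has constant inertia group, and that a single function $u_i$ makes it a finite \'etale cover, of degree at most $2$, of an open subset of the affine line. This cuts each stratum of $Y$ into a bounded number of pieces $\Pi$, on which $I_y$ and $H_y$ are constant. It suffices to show that on each $\Pi$, the level sets of $|W|$ have a bounded number of irreducible components.

By Proposition~\ref{Pslice}(c) and Lemma~\ref{Lsheaf},
\[ |W|=[I_y:H_y]\cdot\dim_k\cA_y/\mathfrak a_y , \]
where $\mathfrak a_y$ is generated by all $f$ and $\langle f\rangle$ with $f\in\fm$. Modulo $\fm\cA_y$, this ideal is generated by the $[\mu_j]-1$ and by the $\langle u_i\rangle-u_i$ for the smooth factors off the branch sections. Up to a unit, $\langle u_i\rangle-u_i$ equals $\beta_i+(1-[\rho_i])u_i$. Since $p$ is odd, $[\mu_j]-1$ equals $[\mu_j^2]-1$ up to a unit. After clearing denominators, the latter is a polynomial of bounded degree in $[\varpi]$, the $[\rho_i]$ and the nodal generators $u_i^{-1}\beta_i$.

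Whether a determinant generates $J_y$ depends only on the stratum. So one set of elementary functions is a basis of $\cA_y$ for all $y\in\Pi$. We can take these to be functions $H_y\to L$ times Laurent monomials, with bounded exponents, in the nodal $u_i$. By Cramer's rule, any other element of $\cA_y$ of this shape has coordinates that are zero or monomials of the same shape. On $\Pi$, each such coordinate is a constant multiple of a Laurent monomial in the $\mu_j$ with bounded exponents.

Multiply the generators of $\mathfrak a_y$ above by the basis elements. This exhibits $\dim_k\cA_y/\mathfrak a_y$ as the corank of a matrix of bounded size. Its entries are polynomials of bounded degree in the $\mu_j^{\pm1}$ and those $u_i$ that vary on $\Pi$. These functions make $\Pi$ a finite \'etale cover, of degree at most $2^n$, of an open subset of affine space. By B\'ezout's theorem, each rank locus has a bounded number of irreducible components.
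\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tineq}]
Let $F$ be a component of the special fiber of $\cX$, and choose a general point of its image in $X$. Near this point, the image lies in one type locus $\Sigma$. Use the notation of Proposition~\ref{Ptoroidal} there.

The parameters $z_j$ of degree zero with $j>s$ are not needed in any $g_w$. Let $P_1\subset P_0$ be the submonoid that does not involve them. Then over $\Spec A_0$, the map $\cX\to X$ is a toric modification for the log regular chart $P_1$. It belongs to a finite list, because $d$ and $|W|$ are bounded. So it has a b
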